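\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Complete asymptotics for reaction-diffusion propagation with a line of nonlocal diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation in a half-plane, coupled to a line with nonlocal diffusion. For fractional diffusion of order $\alpha$ and a concave reaction, Chalmin and Roquejoffre located the accelerating front up to a factor $t^{\pm\delta}$. We expand its position $X(t)$ to all orders in $1/t$, as far as the smoothness of the reaction allows, and without any Fisher-KPP assumption. We also show that a forced one-dimensional system gives this position with an error $O(X^{1-2\alpha})$. This order is optimal, and the error is exponentially small when $\alpha>1/2$. Finally, we find the position and profile of the front for every subexponential jump kernel. For the kernels $e^{-|x|^\beta}$, the correction changes its nature at $\beta=2/3$.
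\end{abstract}

\section{Introduction}
\subsection{Model and question}
Let $u(t,x)$ be a density on a line (the road) and $v(t,x,y)$ a density in the upper half-plane (the field), governed for $t>0$ by
\begin{equation}\label{model}
\left\{\begin{array}{rcll}
\partial_tv-\Delta v&=&f(v),& x\in\R,\ y>0,\\
\partial_tu-Lu&=&\nu v-\mu u,& x\in\R,\ y=0,\\
-\partial_yv&=&\mu u-\nu v,& x\in\R,\ y=0.
\end{array}\right.
\end{equation}
Here $\mu,\nu>0$. The function $f$ is of class $C^N$ for some $N\ge2$, and
\begin{equation}\label{f}
f(0)=f(1)=0,\quad f'(0)=1,\quad f>0\hbox{ on }(0,1),\quad f<0\hbox{ on }(1,+\infty).
\end{equation}
Other positive values of $f'(0)$ and of the positive zero reduce to these by scaling. We assume neither concavity nor $f(v)\le v$. The diffusion on the road is
$$
Lu(x)={\rm P.V.}\int_\R\big(u(x+\zeta)-u(x)\big)\cJ(\zeta)\,d\zeta,
$$
where $\cJ\ge0$ is even and $\int\min(1,\zeta^2)\cJ<\infty$. The tail $J=\cJ\un_{\{|x|\ge1\}}$ is assumed to be bounded, positive for large $|x|$, and \emph{subexponential} (see \cite{AFK}): as $|x|\to\infty$,
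\begin{equation}\label{S}
\frac{J(x+\zeta)}{J(x)}\to1\ \hbox{ locally uniformly in }\zeta,\qquad
\frac{J*J(x)}{J(x)}\to2\int_\R J.
\end{equation}
The main example is the \emph{fractional case}
$$
\cJ(x)=c_0|x|^{-p},\qquad p=1+2\alpha,\quad 0<\alpha<1,\quad c_0>0,
$$
in which $-L$ is a multiple of $(-\partial_{xx})^\alpha$. There, \eqref{S} follows by dominated convergence from the identity $J*J(x)=2\int_{\zeta<x/2}J(\zeta)J(x-\zeta)d\zeta$.

The initial datum is smooth, nonnegative, compactly supported and nonzero. In the fractional case we also allow the datum $(\delta_0\un_{(-x_0,x_0)},0)$ of \cite{ChR}. The solution is global and bounded, and it is classical and positive for $t>0$. See \cite{BCRR,ChR} for the fractional case. For smooth data and general $L$, this follows from Duhamel's formula and comparison, since $e^{tL}$ is a positive contraction that commutes with $\partial_x$. Modifying $f$ outside a large interval $[0,M]$, we assume that it is bounded on $\R$, together with its first $N$ derivatives. We ask how precisely the level sets of $u$ can be located for large $t$.

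\subsection{Context and known results}
The road-field model is due to Berestycki, Roquejoffre and Rossi \cite{BRR}. They showed that a large local diffusion on the road increases the spreading speed, and later treated integral diffusions leading to finite speeds \cite{BRR2}. In the fractional case, Berestycki, Coulon, Roquejoffre and Rossi \cite{BCRR} proved that the front is at $|x|=e^{t/p+o(t)}$. The best estimate we know of in the literature is the following one.

\begin{thm}[Chalmin, Roquejoffre \cite{ChR}]\label{t0}
In the fractional case, let $f$ be concave and let the datum be $(\delta_0\un_{(-x_0,x_0)},0)$. Let $x(t)$ be the outermost position of an intermediate level of $u$. For every $\delta>0$ and all large $t$,
$$
t^{-\frac3{2p}-\delta}e^{t/p}\le x(t)\le t^{-\frac3{2p}+\delta}e^{t/p}.
$$
\end{thm}
These authors note that $\delta$ is not needed in the upper bound, and leave the lower bound open. They suggest studying the road-field system in the variable $y$ alone, and we follow that suggestion.

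More is known for the scalar equation $u_t-Lu=f(u)$ with $f$ of Fisher-KPP type. In the fractional case, after \cite{CR,CCR}, Roquejoffre and Tarfulea \cite{RT} placed the level sets at $Ce^{t/p}(1+O(e^{-\delta t}))$. They did so by a reduction to the ODE $\dot u=f(u)$, a mechanism found by Hamel and Roques \cite{HR} for slowly decaying data. Acceleration for general heavy tails goes back to Garnier \cite{Ga}; see \cite{FKT,Hu} for sharper bounds. For higher order expansions of the classical Fisher-KPP front, see \cite{Gr} and its references.

\subsection{Results and organisation of the paper}
We regard the road as an additional value $*$ of $y$, and set
$$
E=\{*\}\cup[0,+\infty),\qquad w(t,x,*)=\frac\mu\nu u(t,x),\qquad w(t,x,y)=v(t,x,y)\quad(y\ge0).
$$
The invading state is then $w\equiv1$. For $\lambda\in(0,1)$ let $\Gamma_\lambda(t)=\{x:w(t,x,*)=\lambda\}$. Define the mass on the road and its moments by
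\begin{equation}\label{mass}
m(t)=\int_\R w(t,x,*)\,dx,\qquad m_j=\int_0^\infty t^je^{-t}m(t)\,dt.
\end{equation}
We will see that $m_0$ is finite, that all $m_j$ are finite in the fractional case, and that $\Gamma_\lambda(t)$ meets both half-lines for large $t$.

Let $W^\e=(U^\e(t),V^\e(t,y))$, viewed as a function on $\R_+\times E$, be the solution with zero initial datum of
\begin{equation}\label{1D}
\left\{\begin{array}{rcl}
\partial_tV-\partial_{yy}V&=&f(V),\qquad y>0,\\
\dot U&=&\mu\big(V(t,0)-U\big)+\e\,m(t),\\
-\partial_yV(t,0)&=&\nu\big(U-V(t,0)\big).
\end{array}\right.
\end{equation}
In Section \ref{s3} we construct an entire solution $\Phi(s,y)$ of \eqref{1D} with $\e=0$. It increases from $0$ to $1$ in time and satisfies
\begin{equation}\label{h}
\Phi(s,y)\underset{s\to-\infty}\sim e^sh(y),\qquad h(*)=\frac\mu\nu,\quad h(y)=y+\frac{1+\mu}\nu\quad(y\ge0).
\end{equation}
Define $s_\lambda$ by $\Phi(s_\lambda,*)=\lambda$.

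\begin{thm}\label{t1}
In the fractional case, for every $\lambda\in(0,1)$ there are constants $a_0,\dots,a_{N-1}$ such that, as $t\to+\infty$, all $x\in\Gamma_\lambda(t)$ satisfy
\begin{equation}\label{expansion}
|x|^{1+2\alpha}=\frac{e^t}{t^{3/2}}\exp\Big(a_0+\frac{a_1}t+\dots+\frac{a_{N-1}}{t^{N-1}}+O(t^{-N})\Big).
\end{equation}
Moreover
$$
a_0=\ln\frac{c_0m_0}{2\sqrt\pi}-s_\lambda,\qquad a_1=\frac{3m_1}{2m_0}+d_\lambda,
$$
where $s_\lambda$ and $d_\lambda$ depend only on $f,\mu,\nu,\lambda$.
\end{thm}
For smooth $f$, this is an expansion to all orders. The next theorem is more precise than any power of $1/t$. By comparison and the second equation of \eqref{1D}, $\e\mapsto U^\e(t)$ is an increasing bijection of $\R_+$ for $t>0$. So there is a unique $X_\lambda(t)>0$ such that $U^\e(t)=\lambda$ for $\e=c_0X_\lambda(t)^{-p}$.

\begin{thm}\label{t2}
In the fractional case, let the datum be even in $x$. Then
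\begin{equation}\label{additive}
\sup_{x\in\Gamma_\lambda(t)}\big||x|-X_\lambda(t)\big|=O\big(X_\lambda(t)^{1-2\alpha}\big)\qquad(t\to+\infty),
\end{equation}
locally uniformly in $\lambda\in(0,1)$. For every $\alpha$ and every such datum, this statement becomes false if $O$ is replaced by $o$.
\end{thm}
Thus, for $\alpha>1/2$, the exponentially distant front is located up to an exponentially small additive error. We turn to general kernels, and set $J_t=e^{t\partial_{xx}}J$.

\begin{thm}\label{t3}
Assume only \eqref{f} and \eqref{S}, and let
$$
\sigma(t,x)=\ln\Big(\frac{m_0}{2\sqrt\pi}\,\frac{e^t}{t^{3/2}}\,J_t(x)\Big).
$$
Then, locally uniformly in $y\in E$,
\begin{equation}\label{profile}
\lim_{t\to+\infty}\ \sup_{x\in\R}\big|w(t,x,y)-\Phi(\sigma(t,x),y)\big|=0.
\end{equation}
In particular $\sigma(t,x)\to s_\lambda$ on $\Gamma_\lambda(t)$, locally uniformly in $\lambda$.
\end{thm}

\begin{cor}\label{c1}
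If $J(x)=e^{-|x|^\beta}$ for $|x|\ge1$, with $0<\beta<1$, then on $\Gamma_\lambda(t)$
$$
|x|^\beta=t-\frac32\ln t+\ln\frac{m_0}{2\sqrt\pi}-s_\lambda+\big(\beta^2+o(1)\big)t^{3-2/\beta}+o(1).
$$
\end{cor}
So the law $J(x)\asymp t^{3/2}e^{-t}$ suggested by Theorem \ref{t0} holds for these kernels exactly when $\beta\le2/3$.

Section \ref{s2} describes the mechanism. Section \ref{s3} treats the one-dimensional system \eqref{1D}. Section \ref{s4} contains estimates on the jumps along the road and on the exchanges with the field. The theorems are proved in Section \ref{s5}.

\section{The mechanism behind the theorems, discussion}\label{s2}
This section is informal and is not used in the proofs. There is no reproduction on the road. After division by $e^t$, the road therefore kills individuals at rate $1$. One consequence, identified in \cite{ChR}, is the factor $t^{-3/2}$, as for the heat equation with a Dirichlet condition.

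We rely on a second consequence: a small relative error in the road equation is absorbed by this killing, and does not accumulate in time. A distant point $x$ receives individuals by single long jumps, at the rate $J(x)m(t)$, and all other effects of $L$ are such small errors. This leads to \eqref{1D} with $\e=J(x)$. Errors in the field do accumulate, so the horizontal diffusion there must be treated exactly. This is why $J_t$ appears in Theorem \ref{t3}.

The profile $\Phi$ is an entire solution rather than a travelling wave. It is a relative of the second type of entire solution found by Lou, Lu and Morita \cite{LLM} for the Dirichlet problem. On the road, the reaction differs from its linearisation only in a bounded time window, which explains why no Fisher-KPP assumption is needed.

The results have some limits. The coefficients $a_j$ and the position $X_\lambda$ involve the scalar function $m$, which is not explicit. For $\alpha\le1/2$ we do not locate the front up to an additive $o(1)$, and Theorem \ref{t2} shows that \eqref{1D} cannot do so uniformly in the level. Finally, the second condition in \eqref{S} cannot be omitted (Remark \ref{r2}), but we do not claim that it is necessary.

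\section{The transients of the 1D system with a small source}\label{s3}
In this section $m$ is any continuous function on $[0,+\infty)$, positive for $t>0$, such that
\begin{equation}\label{mo}
m(t)=o(e^tt^{-3/2})\qquad(t\to+\infty).
\end{equation}
We define $m_j$ by \eqref{mass}, and set $\e_t=2\sqrt\pi\,m_0^{-1}t^{3/2}e^{-t}$.

\begin{thm}\label{t1D}
{\rm (i)} System \eqref{1D} with $\e=0$ has an entire solution $\Phi$, independent of $m$, with the following properties. It satisfies \eqref{h}, $0<\Phi<1$, $\partial_s\Phi>0$, and $\Phi(s,\cdot)\to1$ uniformly on $E$ as $s\to+\infty$. Moreover
$$
W^{e^\sigma\e_t}(t,y)\to\Phi(\sigma,y)\qquad(t\to+\infty)
$$
locally uniformly in $(\sigma,y)$, together with the first derivative in $\sigma$.

{\rm (ii)} Suppose that $m(t)=O(e^{t/p})$ with $p>1$. Then the root $\sigma_\lambda(t)$ of $U^{e^\sigma\e_t}(t)=\lambda$ satisfies
$$
\sigma_\lambda(t)=\sum_{j<N}\sigma_jt^{-j}+O(t^{-N}),\qquad \sigma_0=s_\lambda,\quad\sigma_1=-\frac{3m_1}{2m_0}-d_\lambda,
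$$
with $d_\lambda$ independent of $m$.
\end{thm}

\subsection{Comparison and barriers}
Define
$$
\cP w=\begin{cases}\partial_tw-\partial_{yy}w-w&\hbox{in the field},\\ \partial_tw(*)+\mu(w(*)-w(0))&\hbox{on the road},\end{cases}
$$
and $\cB w=-\partial_yw(0)+\nu(w(0)-w(*))$. Let $\cL$ be $\partial_{xx}$ in the field and $L$ on the road. Put $g(v)=v-f(v)$, and fix $\Lambda\ge1$ such that $|g'(v)|\le\Lambda\min(1,|v|)$.

We use two conventions. Terms involving $g$, and potentials $q$ or $\bar q$, are zero on the road. An explicit expression in $y$ takes at $*$ its value at $y=0$, unless another value is specified. Then \eqref{model} reads $(\cP-\cL)w=-g(w)$, $\cB w=0$, and \eqref{1D} reads $\cP W=-g(W)+\e m\un_*$, $\cB W=0$.

\begin{lm}\label{MP}
Let $Z$ be continuous on $[t_0,t_1]\times\R\times E$, with $0\le Z\le Ce^{Cy}$ and $Z(t_0)=0$. Suppose that, wherever $Z>0$, it satisfies classically $(\cP-\cL)Z\le CZ$, or $\cB Z\le0$ if $y=0$. Then $Z\equiv0$.
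\end{lm}
\pf Take a smooth $\chi\ge0$, equal to $0$ near $0$ and to $1$ near $\pm\infty$. If $R_j\to\infty$ fast enough, $\varphi=\sum_j\chi(\cdot/R_j)$ tends to $+\infty$ at infinity, while $\varphi''$ and $L\varphi$ are bounded. For $K$ large and any $\eta>0$, the inequalities exclude a first contact between $Z$ and $\eta e^{Kt}[\varphi(x)+\cosh((C+1)(y-1))]$. Let $\eta\to0$. \fin

All our comparisons apply this lemma to $Z=(z-\Psi)^+=z-\min(z,\Psi)$. Note that the nonlocal term to be estimated is only $L\min(z,\Psi)$, and only at points where $z>\Psi$.

Fix an even integer $n$ with $n/2\ge3\Lambda+2$. Let $\Theta=1$ in the field and $\Theta=\theta:=\mu/(\mu+\frac12)$ on the road. We call a positive function $\rho(t,y)$, with $\rho(t,*)=\rho(t,0)$, a \emph{gauge} if
$$
|\partial_t\ln\rho-1|+|\partial_y\ln\rho|+|\partial_{yy}\ln\rho|\le\kappa_0.
$$
For $2\le k\le n$, the ratio $\cP(\Theta\rho^k)/(\Theta\rho^k)$ is $k-1+O(\kappa_0)$ in the field and $k-\frac12+O(\kappa_0)$ on the road. Also $\cB(\Theta\rho^k)=(\nu(1-\theta)+O(\kappa_0))\rho^k$. We fix $\kappa_0\le1/4$ so small that this ratio is at least $k-\frac32$ and $\cB(\Theta\rho^k)\ge0$. Set
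$$
Q[\rho]=\Theta(\rho^2+\rho^n),\qquad
\bar q(\rho)=\begin{cases}\rho/8&(\rho\le1),\\ \Lambda&(\rho>1),\end{cases}\qquad\eta_0=\frac1{24\Lambda}.
$$
Since $\bar q(\rho)(\rho+Q[\rho])\le\rho^2/4+3\Lambda\rho^n$, we have
\begin{equation}\label{Q}
\cP Q[\rho]\ge\tfrac14Q[\rho]+\bar q(\rho)\big(\rho+Q[\rho]\big),\qquad\cB Q[\rho]\ge0.
\end{equation}
The choice of $\eta_0$ gives
\begin{equation}\label{g}
|g(v)|\le\bar q(\rho)|v|\quad\hbox{whenever }|v|\le\eta_0(\rho+Q[\rho]).
\end{equation}

We add to $Q$ the dipole solution of the heat equation, which is familiar from the study of the logarithmic delay \cite{HNRR}. Let
$$
r=\frac{e^t(y+R)}{(t+R^2)^{3/2}},\qquad\phi=\Theta r\exp\Big(-\frac{(y+R)^2}{4(t+R^2)}\Big),\qquad B(\e)=\e\phi+Q[\e r].
$$
In the field $\cP\phi=0$. On the road $\cP\phi\ge(\frac12-\frac3{2R^2})\phi$. Moreover $\cB\phi\ge(\nu(1-\theta)-\frac1R)\phi(t,0)$. We fix $R$ large. Then $r$ is a gauge, $\cB B(\e)\ge0$, and
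\begin{equation}\label{B}
\cP B(\e)\ge\begin{cases}\bar q(\e r)B(\e)+\frac14Q[\e r]&\hbox{in the field},\\ \frac14B(\e)&\hbox{on the road}.\end{cases}
\end{equation}
We will freely use the following facts:
\begin{itemize}
\item $KB(\e)\le B(K\e)\le K^nB(\e)$ for $K\ge1$;
\item $B(\e)\le3\e r$ where $\e r\le1$, and $B(\e)\ge\theta$ where $\e r\ge1$;
\item $B(\e)\ge c\,\e r$ on the road.
\end{itemize}

\begin{lm}\label{Weps}
There is $C$ such that, for all $\e>0$, on $\R_+\times E$,
$$
0\le W^\e\le C\min(\e r,B(\e)),\qquad|\e\partial_\e W^\e|\le CB(\e),\qquad|\e^2\partial_\e^2W^\e|\le CQ[\e r].
$$
\end{lm}
\pf We have $m\le Cr(t,*)$. So $\eta_0B(K\e)$ is a supersolution of \eqref{1D} for $K$ large, by \eqref{g} and \eqref{B}. Another supersolution is $1+\e\int_0^tm\le1+C\e r$. The first bound follows.

Hence $|g'(W^\e)|\le\bar q(K\e r)$ for $K$ large. The function $z=\e\partial_\e W^\e$ solves $\cP z=-g'(W^\e)z+\e m\un_*$, so $|z|\le B(K\e)$. Inequalities \eqref{Q} and \eqref{B} also hold with $n/2$ in place of $n$, and this gives $z^2\le CQ[\e r]$. Finally, $z_2=\e^2\partial_\e^2W^\e$ solves $\cP z_2=-g'(W^\e)z_2-g''(W^\e)z^2$. By \eqref{Q}, $|z_2|\le CQ[K\e r]$. \fin

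\subsection{The linear problem}
For $k=1,2$, let $\cC_k$ be the space of locally H\"older functions $z$ on $\R\times E$ for which all the seminorms
$$
\sup_{s\le S,\ y\in E}e^{-ks-\kappa(y-s)}|z(s,y)|,\qquad\kappa>0,\quad S>0,
$$
are finite. Limits and bounds in $\cC_k$ refer to each seminorm separately. We have $\cC_2\subset\cC_1$, and the product of two elements of $\cC_1$ is in $\cC_2$.

Let $\ell_T(s,y)$ be the value at time $T+s$ of the solution of $\cP\ell=\e_Tm\un_*$, $\cB\ell=0$, with zero initial datum. We extend it by $0$ for $s<-T$.

\begin{lm}\label{lin}
As $T\to+\infty$, $\ell_T\to Z_0:=e^sh$ in $\cC_1$. If $m(t)=O(e^{t/p})$, there are $Z_j\in\cC_1$ such that
$$
\ell_T=\sum_{j<N}T^{-j}Z_j+O(T^{-N})\quad\hbox{in }\cC_1,
$$
and $Z_1-\frac{3m_1}{2m_0}Z_0$ does not depend on $m$.
\end{lm}
\pf Let $H$ solve $\cP(e^tH)=0$, $\cB H=0$, $H(0)=\un_*$. Then $0\le H\le1$. We compute $H$ by the Laplace transform, as was done for the two-dimensional linear problem in \cite{BCRR}. At the point $k^2$, with ${\rm Re}\,k>0$, the transform is
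$$
\hat H(k,*)=\frac{k+\nu}{\Pi(k)},\qquad\hat H(k,y)=\frac{\nu e^{-ky}}{\Pi(k)},\qquad\Pi(k)=k^3+\nu k^2+(1+\mu)k+\nu.
$$
Since $\nu(1+\mu)>\nu$, the Routh--Hurwitz criterion puts all the roots of $\Pi$ in ${\rm Re}\,k<0$. We may thus fold the inversion contour onto the negative real axis, and obtain
$$
H(t,y)=\frac1\pi\int_\R i\xi\,\hat H(i\xi,y)\,e^{-t\xi^2}d\xi.
$$
We have $\hat H=1-h(y)k+O(k^2)$ and $|\partial_\xi^l\hat H(i\xi,y)|\le C_l(1+y)^l$. Apply Taylor's formula at $\xi=0$. Odd powers of $\xi$ integrate to zero, so for $t\ge1$
\begin{equation}\label{H}
H(t,y)=\sum_{j<N}h_j(y)t^{-\frac32-j}+O\big((1+y)^{2N+1}t^{-\frac32-N}\big),\qquad h_0=\frac h{2\sqrt\pi},
\end{equation}
where the $h_j$ have polynomial growth. Likewise $H\le C(1+y)(1+t)^{-3/2}$.

Now $\ell_T=2\sqrt\pi\,m_0^{-1}e^sT^{3/2}I(T+s,y)$, where
$$
I(t,y)=\int_0^tH(t-\tau,y)e^{-\tau}m(\tau)\,d\tau.
$$
Cut this integral at $t/2$ and use \eqref{mo}. This gives $I\le C(1+y)(1+t)^{-3/2}$, and $t^{3/2}I\to m_0h_0$ locally uniformly. Hence $\ell_T\le Ce^s(1+y)(1+|s|)^{3/2}$ and $\ell_T\to Z_0$ locally uniformly. These two facts imply convergence in $\cC_1$.

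If $m=O(e^{t/p})$, the part $\tau>t/2$ is exponentially small. In the other part, insert \eqref{H} and expand in $\tau/t$. We find that $I$ has an expansion of the form \eqref{H}, whose first coefficients are $m_0h_0$ and $m_0h_1+\frac32m_1h_0$. For $s\ge-T/2$, we then expand in $s/T$. This gives the stated formula, with a remainder bounded by $T^{-N}e^s$ times a polynomial in $|s|$ and $y$, and with
$$
Z_1=e^s\big(2\sqrt\pi\,h_1-\tfrac32sh\big)+\frac{3m_1}{2m_0}Z_0.
$$
For $s<-T/2$, a bound of the same form holds for $\ell_T$ and for each term separately, because $1\le(2|s|/T)^N$. \fin

\subsection{The nonlinear problem}
\begin{lm}\label{scat}
{\rm (i)} For $\ell\in\cC_1$ there is a unique $z\in\cC_2$ such that $\cP z=-g(\ell+z)$, $\cB z=0$. The map $\cS\ell=\ell+z$ is continuous on $\cC_1$.

{\rm (ii)} If $Y^T=\sum_{j<N}T^{-j}Y_j+O(T^{-N})$ in $\cC_1$, then $\cS Y^T=\sum_{j<N}T^{-j}\Phi_j+O(T^{-N})$ in $\cC_1$. Here $\Phi_0=\cS Y_0$. For $j\ge1$, $\Phi_j=DY_j+R_j$, where the linear map $D$ depends only on $Y_0$, the function $R_j$ depends only on $Y_0,\dots,Y_{j-1}$, and $R_1=0$.
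\end{lm}
\pf We use the gauges $\rho=Ke^{s+\kappa(y-s)}$, with $\kappa$ small, on $s\le S$. Consider first
\begin{equation}\label{linq}
\cP z=qz+G,\quad\cB z=0,\qquad\hbox{where }q\in\cC_1,\ |q|\le\Lambda,\ G\in\cC_2.
\end{equation}
Choose $K$ so that $|q|\le\bar q(\rho)$. By \eqref{Q}, the solution that vanishes at a time $s_0$ satisfies
$$
|z|\le C\sup_{s\le S}\big(|G|/\rho^2\big)\,Q[\rho],\qquad\hbox{and}\quad Q[\rho]\le Ce^{2s+n\kappa(y-s)}.
$$
Let $s_0\to-\infty$. Parabolic estimates give a solution in $\cC_2$, because $\kappa$ and $S$ are arbitrary. Each of its seminorms is bounded by a multiple of a seminorm of $G$, uniformly for $q$ in a bounded subset of $\cC_1$. Any $z\in\cC_2$ satisfies $\sup_y|z|/Q[\rho]\to0$ as $s\to-\infty$. Comparison with small multiples of $Q[\rho]$ therefore gives uniqueness.

(i) Let $\rho$ be any gauge with $|\ell|\le\eta_0\rho$. By \eqref{Q} and \eqref{g}, $\pm\eta_0Q[\rho]$ are a supersolution and a subsolution. The same construction gives a solution with
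\begin{equation}\label{zQ}
|z|\le\eta_0Q[\rho].
\end{equation}
In particular $z\in\cC_2$, and $\cS$ maps bounded sets to bounded sets. If $z,z'$ correspond to $\ell,\ell'$, then $z-z'$ solves \eqref{linq} with $|q|\le\Lambda\min(1,|\ell+z|+|\ell'+z'|)$ and $G=q(\ell-\ell')$. Uniqueness and continuity follow.

(ii) For $1\le j<N$, define $\Phi_j=Y_j+z_j$ recursively by $z_j\in\cC_2$, $\cB z_j=0$ and
$$
\cP z_j=-g'(\Phi_0)(z_j+Y_j)-\sum_{i=2}^j\frac{g^{(i)}(\Phi_0)}{i!}\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}\Phi_{j_1}\cdots\Phi_{j_i}.
$$
This is a problem of the form \eqref{linq}, and $\Phi_j$ has the stated structure. Put $\tilde\Phi=\sum_{j<N}T^{-j}\Phi_j$ and $\tilde Y=\sum_{j<N}T^{-j}Y_j$. Taylor's formula gives $\cP(\tilde\Phi-\tilde Y)=-g(\tilde\Phi)+O(T^{-N})$. The remainder is bounded in $\cC_2$, because $N\ge2$ and so each of its terms contains at least two factors from $\cC_1$. Thus $(\cS Y^T-Y^T)-(\tilde\Phi-\tilde Y)$ solves \eqref{linq}, with $q$ bounded in $\cC_1$ and $G=q(Y^T-\tilde Y)+O(T^{-N})=O(T^{-N})$ in $\cC_2$. \fin

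\noindent{\bf Proof of Theorem \ref{t1D}.} (i) We have $\cP Z_0=0$ and $\cB Z_0=0$, so $\Phi:=\cS Z_0$ is an entire solution satisfying \eqref{h}. By uniqueness,
$$
\cS(e^\sigma Z_0)=\Phi(\cdot+\sigma),\qquad\cS(e^\sigma\ell_T)=W^{e^\sigma\e_T}(T+\cdot),
$$
where $W^\e=0$ for negative times. The convergence follows from Lemmas \ref{lin} and \ref{scat}. By Lemma \ref{Weps}, the second derivatives in $\sigma$ are locally bounded, uniformly for large $t$. So the first derivatives converge too.

The function $W^\e$ is nondecreasing in $\e$, and $0\le W^\e\le1+\e\int_0^tm$. With \eqref{mo}, this gives $\partial_s\Phi\ge0$ and $0\le\Phi\le1$. The strong maximum principle, Hopf's lemma and the road equation make these inequalities strict.

As $s\to+\infty$, $\Phi$ converges locally uniformly to a positive steady state. This state is concave in $y$, with zero slope at $y=0$, so it equals $1$. Next, apply \eqref{zQ} with $\rho=Ke^s(y+R)$. For a small $c>0$, it gives $\Phi(s,y)\ge c/2$ when $e^sh(y)=c$. By monotonicity, $\inf_y\Phi(s,y)\ge c/2$ for large $s$. Once $\Phi(s,0)\ge1-\delta$, we compare $\Phi$ in the field with the solution of $\dot\xi=f(\xi)$ started at $c/2$ and stopped at $1-\delta$. This shows that $\Phi\to1$ uniformly.

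(ii) Let $\sigma(T)=\sum_{j<N}\sigma_jT^{-j}$ with $\sigma_0=s_\lambda$, and apply Lemma \ref{scat} to $Y^T=e^{\sigma(T)}\ell_T$. Here $Y_0=e^{s_\lambda}Z_0$, and for $j\ge1$ the function $Y_j-\sigma_jY_0$ involves only $\sigma_0,\dots,\sigma_{j-1}$. The same lemma applied to $e^{1/T}Y_0$ shows that $DY_0=\partial_s\Phi(\cdot+s_\lambda)>0$. We can therefore choose $\sigma_1,\dots,\sigma_{N-1}$ successively so that $\Phi_j(0,*)=0$ for $1\le j<N$. Then
$$
U^{e^{\sigma(T)}\e_T}(T)=\lambda+O(T^{-N}).
$$
By (i), the derivative in $\sigma$ is bounded below by a positive constant near $s_\lambda$. Hence $\sigma_\lambda(T)=\sigma(T)+O(T^{-N})$. Finally, the equation $DY_1(0,*)=0$ gives the value of $\sigma_1$, with
$$
d_\lambda=e^{s_\lambda}\,\frac{D\big[e^s(2\sqrt\pi h_1-\frac32sh)\big](0,*)}{\partial_s\Phi(s_\lambda,*)}.
$$
\fin

\section{Communications along the road and with the field}\label{s4}
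Let $0<\delta\le1/(8n)$. We call a positive bounded function $\omega\in C^2(\R)$ \emph{$\delta$-flat} if
$$
|\omega'|+|\omega''|+\int_\R J(\zeta)\,|\omega(\cdot+\zeta)-\omega|\,d\zeta\le\delta\omega.
$$
Then $\omega_t=e^{t\partial_{xx}}\omega$ is $\delta$-flat as well. In particular
\begin{equation}\label{low}
|\partial_t\omega_t|\le\delta\omega_t,\qquad\omega_t(x)\ge e^{-\delta t}\omega(x)\ge\omega(0)e^{-\delta(t+|x|)}.
\end{equation}
We obtain flat weights by truncating $J$ at a small height. This device is used by Finkelshtein, Kondratiev and Tkachov \cite{FKT,FT}.

\begin{lm}\label{flat}
For every $\delta$ there is a $\delta$-flat $\omega$ such that, as $|x|\to\infty$,
\begin{itemize}
\item $\omega_t(x)/J_t(x)\to1$ uniformly in $0\le t\le|x|$;
\item $\omega_t(x)/J(x)\to1$ locally uniformly in $t\ge0$.
\end{itemize}
Moreover $\omega_t\asymp J_t$ on $[1,+\infty)\times\R$.
\end{lm}
\pf Mollify $J+\un_{[-A_0,A_0]}$, with $A_0$ large. By \eqref{S}, we obtain a smooth positive function $j$ with $j\sim J$ and $j',j''=o(j)$ at infinity. Let $a=\eta/(\eta+j)$ and $\omega=aj$. Then $\omega\sim J$ and $0<a<1$. As $\eta\to0$, $a\to0$ locally uniformly. Hence
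$$
\frac{|\omega'|+|\omega''|}\omega\le a\Big(\frac{|j'|+|j''|}j+2\frac{j'^2}{j^2}\Big)\to0\quad\hbox{uniformly as }\eta\to0.
$$
The integral in the definition of flatness, divided by $\omega(x)$, equals
$$
\int_\R J(x-x')\,a(x')\Big|\frac{j(x')}{j(x)}-1\Big|\,dx'.
$$
Fix $A$ large and let $|x|\to\infty$. The region $|x-x'|\le A$ contributes $o(1)$. By \eqref{S},
$$
\frac1{J(x)}\int_{|x'|>A,\ |x-x'|>A}J(x-x')J(x')\,dx'\to2\int_{|\zeta|>A}J,
$$
so this region contributes at most $C\int_{|\zeta|>A}J+o(1)$. Both bounds are uniform in $\eta$. The region $|x'|\le A$ contributes at most $C_A\sup_{[-A,A]}a$. For bounded $x$, the whole integral tends to $0$ uniformly as $\eta\to0$, by dominated convergence. We obtain flatness by choosing first $A$, then the threshold for $|x|$, and then $\eta$.

For any $\eta'>0$ we have $|\omega-J|\le\eta'\omega+C\un_{[-A,A]}$ for some $A$. If $t\le|x|$ and $|x|$ is large, then $e^{t\partial_{xx}}\un_{[-A,A]}(x)\le e^{-|x|/5}$, which is $o(\omega_t(x))$ by \eqref{low}. This proves the first limit. The second follows by dominated convergence, as $\omega(x+\zeta)\le e^{\delta|\zeta|}\omega(x)$. Finally, $J_1\asymp\omega_1$, because both functions are continuous, positive and equivalent at infinity. The heat flow preserves this relation. \fin

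\begin{lm}\label{chain}
Let $\omega$ be $\delta$-flat, $x\in\R$ and $\e=\omega(x)$. Let $F$ and $\chi$ satisfy
\begin{gather*}
|F|+\e|F'|+\e^2|F''|\le M\quad\hbox{on }(0,2\e],\\
|\chi|\le2,\qquad|\chi'|+|\chi''|+\int J(\zeta)|\chi(\cdot+\zeta)-\chi|\,d\zeta\le\delta\quad\hbox{on }\R.
\end{gather*}
Let $\psi$ be bounded and equal to $\chi F(\omega)$ near $x$. Suppose that $\psi\le\min(\chi F(\omega),M\omega/\e)$ on $\R$. Then $L\psi(x)\le C\delta M$, with $C$ depending only on $\cJ$.
\end{lm}
\pf On $[x-1,x+1]$ we have $\omega\le2\e$ and $|(\chi F(\omega))''|\le C\delta M$. This handles the jumps $|\zeta|<1$. For the others, it suffices to integrate against $J$ the inequality
$$
\psi(x+\zeta)-\psi(x)\le M|\chi(x+\zeta)-\chi(x)|+4M\,|\omega(x+\zeta)-\e|/\e.
$$
It follows from $\psi\le\chi F(\omega)$ if $\omega(x+\zeta)\le2\e$. Otherwise, it follows from $\psi\le M\omega/\e$ and $|\psi(x)|\le2M$. \fin

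The last lemma is a standard sub- and supersolution argument. It does not use \eqref{S}.

\begin{lm}\label{hair}
We have $\limsup_{t\to+\infty}\sup_{x,y}w\le1$. Moreover, given $\delta\in(0,1/2)$ and $Y>0$, there are a compact set $\mathcal K\subset\R\times E$ and $C>0$ with the following property. If $w(t_0,x_0+\cdot,\cdot)\ge c$ on $\mathcal K$, with $0<c<1$, then
$$
w(t,x_0,y)\ge1-2\delta\qquad\hbox{for }t\ge t_0+C\ln(1/c),\quad y\in\{*\}\cup[0,Y].
$$
\end{lm}
\pf Let $M=\sup w$, $\psi(y)=1+e^{-ky}$ and $\psi(*)=2+k/\nu$. Then $1+\delta+Me^{-\eta t}\psi$ is a supersolution, provided that $M(2\eta+k^2)\le-\max_{[1+\delta,2+2M]}f$ and $\eta\psi(*)\le\mu k/\nu$. This proves the first claim.

For the second, let $\psi(y)=\cos((y-1)/R_1)$ for $y\le1+\pi R_1/2$, and $\psi=0$ beyond. Set $\psi(*)=\psi(0)-\psi'(0)/\nu$, so that $\cB\psi=0$ and $\psi(*)<\psi(0)$. Choose $R_1$ so large that $\psi\ge1-\delta$ on $\{*\}\cup[0,Y]$, and $f(v)\ge2R_1^{-2}v$ on $[0,1-\delta]$.

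The function $\varphi(x)=(1-x^2/R_2^2)_+^3$ is convex on each half-line $\pm x\ge R_2/2$. Hence
$$
\varphi(x+\zeta)+\varphi(x-\zeta)-2\varphi(x)\ge-C\min(1,\zeta^2/R_2^2)\,\varphi(x),
$$
and $\cL\varphi\ge-o(1)\varphi$ as $R_2\to\infty$. So, for $R_2$ large and $\eta$ small,
$$
\min\big(ce^{\eta(t-t_0)},1-\delta\big)\,\varphi(x-x_0)\,\psi(y)
$$
is a subsolution. We take for $\mathcal K$ the support of $\varphi\psi$. \fin

\section{Asymptotics for the full model}\label{s5}
\subsection{An upper bound}
Let $\omega$ be $\delta$-flat. When we substitute $\e=\omega_t(x)$ in a function $F(t,y;\e)$, we get
\begin{equation}\label{subst}
\begin{array}{rcll}
(\cP-\partial_{xx})[F(\omega_t)]&=&(\cP F)(\omega_t)-\partial_\e^2F\,(\partial_x\omega_t)^2&\hbox{in the field},\\
\cP[F(\omega_t)]&=&(\cP F)(\omega_t)+\partial_\e F\,\partial_t\omega_t&\hbox{on the road}.
\end{array}
\end{equation}
Set $b=B(K\omega_t)$ and $\rho=Kr\omega_t$. We have $\e\partial_\e B\le nB$ and $\e^2\partial_\e^2B\le n^2Q[\e r]$. So \eqref{B} gives, for every $K>0$,
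\begin{equation}\label{b}
\begin{array}{ll}
(\cP-\partial_{xx})b\ge\bar q(\rho)b+\frac18Q[\rho],\quad|\partial_xb|\le\frac18b&\hbox{in the field},\\[1mm]
\cP b\ge\frac18b&\hbox{on the road}.
\end{array}
\end{equation}

\begin{lm}\label{up}
There is a weight $\omega^0$ as in Lemma \ref{flat} such that $w\le C\min(1,B(\omega^0_t))$. The mass $m$ satisfies the assumptions of Section \ref{s3}.
\end{lm}
\pf By comparison, it suffices to prove the bound for smooth data. We compare $w$ with $\eta_0b$, which is a supersolution in the field by \eqref{g} and \eqref{b}. On the road, $\min(w,\eta_0b)\le C\rho$ and $\rho\le Cb$, with $C$ independent of $K$ and $\delta$. Where $w>\eta_0b$, Lemma \ref{chain} with $\chi=1$ and $M=Cb$ therefore gives $L\min(w,\eta_0b)\le C\delta b$. Fix $\delta$ so that $C\delta\le\eta_0/8$, and call $\omega^0$ the corresponding weight. Then choose $K$ so that $\eta_0b\ge w$ at $t=0$. Lemma \ref{MP} yields $w\le\eta_0b$.

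It follows that $m$ is continuous. Moreover
$$
\frac{m(t)}{r(t,*)}\le\frac{Ct}{r(t,*)}+C\int_{|x|>t}\omega^0_t\,dx\to0,
$$
since $\omega^0$ is integrable. \fin

\subsection{Proof of Theorem \ref{t3}}
Let $\delta$ be small, let $\omega$ be given by Lemma \ref{flat}, and set $\tilde w(t,x,y)=W^{\omega_t(x)}(t,y)$. In this proof, $C$ and $K$ do not depend on $\delta$.

\medskip\noindent{\bf 1. Removing the central region.} We choose $A=A(\delta)$ so large that the datum vanishes for $|x|\ge A$ and, for all $t\ge0$,
\begin{equation}\label{A}
w\le C\min(1,B(\omega_t))\ \hbox{ for }|x|>A,\qquad\int_{|x|>A}w(t,x,*)\,dx\le\delta r(t,*).
\end{equation}
The first inequality follows from Lemma \ref{up}. Indeed $\omega^0_t\le2\omega_t$ if $t\le|x|$, by Lemma \ref{flat}, while $r\omega_t\ge1$ if $t\ge|x|>A$, by \eqref{low}. The second holds for large $t$ by \eqref{mo}, and for bounded $t$ by Lemma \ref{up}.

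Set $z=(w-\tilde w)\un_{\{|x|>A\}}$, and write $g(\tilde w)-g(w)=qz$ for $|x|>A$. By \eqref{A} and Lemma \ref{Weps}, we can fix $K$ so that
$$
|z|\le\min(\rho,b/2),\qquad|q|\le\bar q(\rho).
$$

\noindent{\bf 2. The equation for $z$.} We claim that there is $X_0\ge A+2$ such that, for $|x|\ge X_0$ and all $t>0$,
\begin{equation}\label{err}
\begin{array}{ll}
|(\cP-\partial_{xx})z-qz|\le C\delta^2Q[\rho]&\hbox{in the field},\\[1mm]
|(\cP-L)z|\le C\delta b&\hbox{on the road}.
\end{array}
\end{equation}
The first bound follows from \eqref{subst} and Lemma \ref{Weps}. On the road,
\begin{align*}
(\cP-L)z={}&L\tilde w-\partial_\e U^\e\,\partial_t\omega_t-\int_{|x'|\le A}J(x-x')\tilde w(x')\,dx'\\
&+\int_{|x'|\le A}\big(J(x-x')-\omega_t(x)\big)w(x')\,dx'-\omega_t(x)\int_{|x'|>A}w(x')\,dx'.
\end{align*}
The first two terms are $O(\delta b)$, by Lemma \ref{Weps} and by Lemma \ref{chain} with $F=\pm U^\e(t)$. The last one is $O(\delta b)$ by \eqref{A}. By flatness, the absolute value of the third is at most
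$$
Cr\int_{|x'|\le A}J(x-x')\omega_t(x')\,dx'\le Cr\omega_t(x)\Big(\delta+\int_{|x'|\le A}J(x-x')\,dx'\Big),
$$
which is $O(\delta b)$ for large $|x|$. For the fourth, since $w$ is bounded, it suffices to show that
$$
\sup_{t\ge0,\ |x'|\le A}\ \frac1{r(t,*)}\Big|\frac{J(x-x')}{\omega_t(x)}-1\Big|\to0\qquad(|x|\to\infty).
$$
For bounded $t$ this follows from Lemma \ref{flat} and \eqref{S}. For large $t$, the quantity is at most $(2e^{\delta t}+1)/r(t,*)$ by \eqref{low}, hence small. This proves \eqref{err}.

\medskip\noindent{\bf 3. Comparison.} Let $\Psi=\chi b$, where
$$
\chi(t,x)=\sqrt\delta+\Big(1+e^{-kt}\frac{\cosh kx}{\cosh kX_0}\Big)^{-1}.
$$
A direct computation gives $|\partial_x\chi|\le\partial_t\chi\le k$ and $|\partial_{xx}\chi|\le3k\partial_t\chi$. We take $k\le1/4$ so small that $\chi(t,\cdot)$ satisfies the assumption of Lemma \ref{chain}. In the field, $(\partial_t\chi-\partial_{xx}\chi)b-2\partial_x\chi\,\partial_xb\ge0$. So \eqref{b} yields
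$$
(\cP-\partial_{xx})\Psi\ge\bar q(\rho)\Psi+\tfrac{\sqrt\delta}8Q[\rho]\ \hbox{ in the field},\qquad\cP\Psi\ge\tfrac{\sqrt\delta}8b\ \hbox{ on the road}.
$$
At a point of the road where $\pm z>\Psi$, Lemma \ref{chain} and $|z|\le\rho$ give $L\min(\pm z,\Psi)\le C\delta b$. For small $\delta$, the terms in $\sqrt\delta$ dominate this term and the errors in \eqref{err}. Also $|z|\le\Psi$ for $|x|\le X_0$, and $z=0$ at $t=0$. Lemma \ref{MP} gives $|z|\le\Psi$. In particular
\begin{equation}\label{red}
\limsup_{t\to+\infty}\ \sup_{|x|\ge2t,\ y\in E}\frac{|w-\tilde w|}{B(\omega_t)}\le C\sqrt\delta.
\end{equation}

\noindent{\bf 4. Conclusion.} Let $y$ stay in a compact subset of $E$. We have $\sigma(t,x)=\ln(J_t(x)/\e_t)$. For $t\ge1$, it differs by a bounded quantity from $\tilde\sigma=\ln(r(t,*)\omega^0_t(x))$, and
$$
\tfrac12\le\partial_t\tilde\sigma\le2,\qquad|\partial_x\tilde\sigma|\le1.
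$$

Consider first the zone $|\sigma|\le S$. There $|x|\ge2t$ for large $t$, by \eqref{low}. So $\omega_t(x)=e^{\sigma+o(1)}\e_t$, and $B(\omega_t)$ is eventually bounded independently of $\delta$. Combine \eqref{red} with Theorem \ref{t1D} and let $\delta\to0$. This proves \eqref{profile} in this zone, for every $S$.

Where $\sigma\le-S$, Lemma \ref{up} gives $w\le C(1+y)e^{-S}$, and $\Phi(\sigma,y)$ is small as well.

It remains to show that $w$ is close to $1$ where $\sigma\ge S$, for $S$ and $t$ large. Let $\mathcal K$ be as in Lemma \ref{hair}. For large $|x|$, the function $\tilde\sigma(\cdot,x)$ has a unique zero $t(x)$, and $t(x)\to+\infty$ as $|x|\to\infty$. By the convergence in the first zone, $w(t(x),x+\cdot,\cdot)\ge c>0$ on $\mathcal K$, uniformly for large $|x|$. For the remaining $x$, such a bound holds at time $1$ by positivity. Since $\sigma(t,x)\ge S$ implies $t-t(x)\ge S/2-C$, Lemma \ref{hair} completes the proof. \fin

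\subsection{Proof of Theorem \ref{t1} and of estimate \eqref{additive}}
In the fractional case, $\omega^0_t(x)\asymp(1+|x|)^{-p}$ for $t\le|x|$, and $r(1+|x|)^{-p}\ge c$ for $t\ge|x|$. Lemma \ref{up} thus gives
\begin{equation}\label{upf}
w\le C\min\big(1,B((1+|x|)^{-p})\big)\le Cr(1+|x|)^{-p},\qquad m(t)=O(e^{t/p}).
\end{equation}
Put $\gamma=2\alpha$ if the datum is even, and $\gamma=\alpha$ otherwise.

\begin{lm}\label{loc}
For large $|x|$, all $t\ge0$ and all $y\in E$,
$$
|w(t,x,y)-W^{J(x)}(t,y)|\le C\big(|x|^{-\gamma}+t|x|^{-2}\big)B(J(x)).
$$
\end{lm}
\pf We prove the estimate at a large positive $X$; negative values are treated in the same way. Let
$$
I=(3X/4,5X/4),\quad I'=(X/2,3X/2),\quad\tilde w=W^{J(x)},\quad z=(w-\tilde w)\un_{I'}.
$$
We now set $b=B(KJ(X))$ and $\rho=KJ(X)r$, which do not depend on $x$. Define $q$ as before. By \eqref{upf} and Lemma \ref{Weps}, we can fix $K$ independent of $X$ so that, on $I'$,
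$$
|z|\le b,\qquad|q|\le\bar q(\rho),\qquad|\tilde w|+X^2|\partial_{xx}\tilde w|\le Cb.
$$
For $x\in I$ we have $(\cP-\partial_{xx})z=qz+O(X^{-2}b)$ in the field. On the road,
$$
(\cP-L)z=L(\tilde w\un_{I'})+\int_{\R\setminus I'}J(x-x')w(x')\,dx'-J(x)\int_\R w(x')\,dx'.
$$
The first term is $O(X^{-2\alpha}b)$, as one sees by cutting the jumps at length $X/4$. In the two integrals, both kernels are $O(X^{-p})$. So by \eqref{upf} the region $|x'|\ge X/2$ contributes $O(X^{-p}rX^{-2\alpha})=O(X^{-2\alpha}b)$. What remains is
$$
\int_{|x'|<X/2}\big(J(x-x')-J(x)\big)w(x')\,dx'.
$$
It is bounded by $CX^{-p-1}r\int_0^Xx'(1+x')^{-p}dx'\le CX^{-\alpha}b$. If $w$ is even, the first order term of the Taylor expansion of $J$ cancels. The bound then becomes $CX^{-p-2}r\int_0^Xx'^2(1+x')^{-p}dx'\le CX^{-2\alpha}b$. In both cases $|(\cP-L)z|\le CX^{-\gamma}b$.

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(1)=0$, and $\chi=1$ outside $(3/4,5/4)$. Set
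$$
\Psi=\big(K'(X^{-\gamma}+tX^{-2})+\chi(x/X)\big)\,b.
$$
By \eqref{B}, $(\cP-\partial_{xx}-\bar q(\rho))\Psi\ge(K'-C)X^{-2}b$ in the field, and $(\cP-L)\Psi\ge(K'/4-C)X^{-\gamma}b$ on the road. Moreover $|z|\le\Psi$ outside $I$ and at $t=0$. For $K'$ large, Lemma \ref{MP} gives $|z|\le\Psi$, and we evaluate this at $x=X$. \fin

Let $x\in\Gamma_\lambda(t)$, with $\lambda$ in a compact subset of $(0,1)$ and $t$ large. By Theorem \ref{t3}, $\sigma(t,x)$ is bounded. Hence $|x|\ge2t$ and $J(x)\asymp J_t(x)\asymp\e_t$. Lemma \ref{loc} gives
$$
U^{J(x)}(t)=\lambda+O(|x|^{-\gamma}).
$$
By Theorem \ref{t1D}(i), the derivative of $\sigma\mapsto U^{e^\sigma\e_t}(t)$ lies between two positive constants on any given compact interval, for large $t$. Therefore
$$
p\ln\frac{X_\lambda(t)}{|x|}=\ln\frac{J(x)}{\e_t}-\sigma_\lambda(t)=O(|x|^{-\gamma}).
$$
For even data, this is \eqref{additive}. For all data, the right-hand side is exponentially small in $t$. Since $X_\lambda(t)^p=c_0\e_t^{-1}e^{-\sigma_\lambda(t)}$, Theorem \ref{t1D}(ii) yields Theorem \ref{t1}. \fin

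\begin{rem}\rm
The term $a_1/t$ is really present. Let $f(v)\le v$, take the datum $(\delta_0\un_{(-x_0,x_0)},0)$, and let $\delta_0\to0$. Then $w/\delta_0$ converges to the solution of the linearised problem and stays below it. So $e^{-t}m(t)/\delta_0$ converges to a positive multiple of $H(t,*)$ and stays below it. By \eqref{H} and Fatou's lemma, $m_0/\delta_0$ is bounded while $m_1/\delta_0\to+\infty$. Hence $a_1\to+\infty$.
\end{rem}

\subsection{Optimality in Theorem \ref{t2}}
Suppose that \eqref{additive} holds with $o$ in place of $O$, locally uniformly in $\lambda$. For large $T$, define $X>0$ by $J(X)=\e_T$. By Lemma \ref{loc} and Theorem \ref{t1D},
\begin{equation}\label{resc}
w(T+s,X\xi,y)\to\Phi(s-p\ln|\xi|,y)
\end{equation}
locally uniformly in $s$, $y$ and $\xi\ne0$. For $X/2\le x\le3X$, put
$$
Z_T(s,x,y)=X^{2\alpha}\big(w(T+s,x,y)-W^{J(x)}(T+s,y)\big).
$$
Lemma \ref{loc} gives $|Z_T|\le C(1+y)^n$ for bounded $s$. Apply our assumption at the level $\lambda=w(T+s,x,*)$, which stays in a compact subset of $(0,1)$ by \eqref{resc}. It shows that $Z_T(s,x,*)\to0$ uniformly in $x$, for bounded $s$.

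Fix $\xi\in[1,2]$. By parabolic estimates, the functions $Z_T(\cdot,X\xi+\cdot,\cdot)$ are relatively compact for local uniform convergence in the closed field. Any limit $Z$ satisfies the same bound as $Z_T$, and
$$
\partial_sZ-\Delta Z=f'\big(\Phi(s-p\ln\xi,y)\big)Z,\qquad\partial_yZ=\nu Z\ \hbox{ at }y=0.
$$
Since $f'(1)\le0$ and $\Phi\to1$ uniformly, the potential is at most $1/(4p)$ for $s\ge s_0$, with $s_0$ independent of $\xi$. Comparison with $Ce^{s/(2p)+\kappa y}$, for $\kappa$ small, gives
\begin{equation}\label{slow}
\limsup_{T\to\infty}|Z_T(s,X\xi,0)|\le Ce^{s/(2p)}\qquad(s\ge s_0,\ 1\le\xi\le2).
\end{equation}

On the other hand, let $\hat w(s,\xi)=w(T+s,X\xi,*)$. At $x=X\xi$, with $L$ acting on $\xi$, the road equations give
$$
\partial_sZ_T(*)+\mu\big(Z_T(*)-Z_T(0)\big)=L\hat w-c_0\xi^{-p}\int_\R\hat w(s,\xi')\,d\xi'.
$$
Take a smooth nonzero $\varphi\ge0$ supported in $(0,1)\times(1,2)$. Integrate this identity against $\varphi(s-s_1,\xi)$, with $s_1\ge s_0$, and let $T\to\infty$. By \eqref{slow}, the left-hand side is $O(e^{s_1/(2p)})$. The term $\iint\hat w\,L\varphi$ is bounded independently of $s_1$. By \eqref{resc}, $\lim\hat w\ge\Phi(0,*)$ for $0<|\xi'|\le e^{s/p}$. So the last term is at most $-ce^{s_1/p}$ in the limit. This is a contradiction for large $s_1$. \fin

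\subsection{Other kernels}
\noindent{\bf Proof of Corollary \ref{c1}.} For $\zeta<x/2$ and $x$ large, $J(x-\zeta)/J(x)\le e^{\beta|\zeta|^\beta}$. Hence \eqref{S} holds, by dominated convergence.

Let $x\in\Gamma_\lambda(t)$, say $x>0$. By Theorem \ref{t3}, $J_t(x)\sim e^{s_\lambda}\e_t$. Lemma \ref{flat} and \eqref{low} hold for arbitrarily small $\delta$, so $t=o(x)$. Put $k=\beta x^{\beta-1}$, which tends to $0$. For $|\zeta|\le t$ we have $J(x-\zeta)/J(x)=e^{(1+o(1))k\zeta}$ uniformly. For all $\zeta$, this ratio is at most $e^{k|\zeta|/\beta}$. We integrate it against the heat kernel. The region $|\zeta|>t$ contributes $o(1)$, and we obtain
$$
\ln J_t(x)=-x^\beta+(1+o(1))k^2t+o(1).
$$
It follows first that $x^\beta\sim t$, then that $k^2t\sim\beta^2t^{3-2/\beta}$. This gives the result. \fin

\begin{rem}\label{r2}\rm
Theorem \ref{t3} fails if we keep only the first condition in \eqref{S}. Let $\psi\ge0$ be smooth and $1$-periodic, equal to $0$ near $0$ and to $1$ near $\ln2$. The kernel
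$$
\cJ(x)=J(x)=x^{-2}\exp\big(-\sqrt{|x|}\,\psi(\ln|x|)\big)\un_{\{|x|\ge1\}}
$$
satisfies that condition. At bounded distance from $x_k=2e^k$ we have $J*J\ge cx_k^{-4}$. For $1\le t\le2$,
$$
u(t)\ge e^{(t-1)(L-\mu)}u(1)\ge c(t-1)^2J*J*u(1).
$$
By comparison in the field, $w(2,x_k+\cdot,\cdot)\ge cx_k^{-4}$ on any given compact set. Lemma \ref{hair} then gives $w(t_k,x_k,*)\ge1/2$ for $t_k=C\ln x_k$. However, $e^{t_k}J_{t_k}(x_k)\to0$. So \eqref{profile} is false, whatever constant replaces $m_0$.
\end{rem}

\end{document}
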